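\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\newcommand{\fkS}{\mathfrak{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ch}{\mathtt{ch}}
\newcommand{\sh}{\mathtt{sh}}
\newcommand{\cl}{\mathscr{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\lo}{\mathtt{o}}
\newcommand{\ls}{\mathtt{s}}
\newcommand{\lc}{\mathtt{c}}

\title{Spin Superharmonics and Shifted Delta Symmetric Functions}
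\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hamaker and Kim defined a $(q,t)$--analogue of Stanley's shifted parking function symmetric function by shiftifying $\nabla e_n$, and asked for a spin counterpart of diagonal harmonics.
We introduce the \emph{spin superharmonics}, which are the Clifford-valued superspace coinvariants annihilated by every invariant of positive degree.
We prove that they form a bigraded module of dimension $2^nn!$ over the Sergeev algebra, and that its Frobenius character is the shiftification of $\sum_k z^k\Delta'_{e_{n-k-1}}e_n$ at $q=-1$.
In particular, all the symmetric functions of the Delta theorem become Schur--$Q$ positive under this signed specialization.
This explains, and extends from Hilbert series to characters, the positivity at $q=-1$ found by Corteel, Josuat-Verg\`es and Vanden Wyngaerd.
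The same functions describe every layer of the filtration of the spin coinvariant algebra by invariant Dirac operators.
\end{abstract}

\section{Introduction}
\label{s:intro}

The \emph{Clifford algebra} $\cl_n$ has pairwise anticommuting generators $\xi_1,\dots,\xi_n$ with $\xi_i^2=1$, which the symmetric group $\fkS_n$ permutes.
Supermodules over the \emph{Sergeev algebra} $\cl_n\rtimes\fkS_n$ encode the spin representations of $\fkS_n$.
Tensoring an $\fkS_n$--module with $\cl_n$ gives such a supermodule.
The effect on Frobenius characters is \emph{shiftification}, the ring map $\sh$ that doubles odd power sums and kills even ones.

Stanley~\cite{Sta24} studied the shiftification $SH_n$ of the parking function symmetric function.
Hamaker and Kim~\cite{HK} introduced its refinement $SH_n(q,t)=\sh\,\nabla e_n$, which is the character of $\cD_n\otimes\cl_n$ for $\cD_n$ the diagonal coinvariant ring.
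They noted that this module resembles Zabrocki's conjectural module~\cite{Zab} for the Delta theorem~\cite{HRW,DM}, except that invariants in the anticommuting variables play no role in it.
They then asked for another analogue of diagonal harmonics in the spin setting.

We construct an analogue in which all the invariants take part, and show that it is governed by the \emph{shifted Delta symmetric functions}
\[
SH_{n,k}(q,t)=\sh\,\Delta'_{e_{n-k-1}}e_n\qquad(0\le k<n).
\]
Note that $SH_{n,0}(q,t)=SH_n(q,t)$.
The \emph{superspace coinvariant ring} $SR_n$ is the quotient of $\CC[x_1,\dots,x_n]\otimes\bigwedge[\theta_1,\dots,\theta_n]$ by the ideal generated by the invariants of positive degree.
Form the algebra $SR_n\otimes\cl_n$, in which the $\xi_i$ have degree zero and anticommute with the $\theta_j$.
The space of \emph{spin superharmonics} is
\[
\cK_n=\{g\in SR_n\otimes\cl_n: fg=0\text{ for every homogeneous invariant $f$ of positive degree}\}.
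\]
The Sergeev algebra acts on $\cK_n$, with $\cl_n$ multiplying on the right.
We record $x$--degree by $t$ and $\theta$--degree by $z$.
Our main result is:

\begin{theorem}
\label{t:main}
The space $\cK_n$ has dimension $2^nn!$ and bigraded Frobenius character
\[
\ch(\cK_n)=\sum_{k=0}^{n-1}z^k\,SH_{n,k}(-1,t).
\]
Each $SH_{n,k}(-1,t)$ is an $\NN[t]$--linear combination of Schur--$Q$ functions.
\end{theorem}

Both the signed specialization and the shiftification matter here.
For instance, $\nabla e_2$ at $q=-1$ is $s_2+(t-1)s_{11}$, which is not a character.

We deduce Theorem~\ref{t:main} from a statement about the classical coinvariant ring $R_n$.
Let $\cN_n=R_n\otimes\cl_n$ be the spin coinvariant algebra of Wan and Wang~\cite{WW11}.
It contains the pairwise anticommuting elements
\[
d_r=x_1^r\xi_1+\dots+x_n^r\xi_n\qquad(r\ge1),
\]
which are the symbols of the invariant Dirac operators.
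Let $I^k$ be the left ideal generated by all products of $k$ of them, and define the \emph{layers} $\cL_{n,k}=I^k/I^{k+1}$.

\begin{theorem}
\label{t:layers}
For $0\le k<n$, we have $\ch(\cL_{n,k})=t^{\binom n2}SH_{n,k}(-1,t^{-1})$.
\end{theorem}

The closest earlier work is that of Corteel, Josuat-Verg\`es and Vanden Wyngaerd~\cite{CJV}.
They showed that the Hilbert series of $\cD_n$ at $q=-1$ is a $t$--analogue of the Euler numbers.
Working with the valley form of the Delta conjecture, since proved in~\cite{BGLQZ}, they also wrote $\sum_kz^k\langle\Delta'_{e_{n-k-1}}e_n,h_1^n\rangle$ at $q=-1$ as a positive sum over $\fkS_n$.
Theorem~\ref{t:main} gives a module whose Hilbert series is $2^n$ times their polynomial.
Other graded spin characters in the literature include the shiftified Hall--Littlewood functions~\cite{JL}, which come from tensoring an ordinary module with $\cl_n$.
A link between $q=-1$ and Dirac operators is known for Green polynomials~\cite{CH}.
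Our proofs use neither the Delta theorem nor Zabrocki's conjecture, whose sign component was recently proved in~\cite{GLM}.

The proof of Theorem~\ref{t:layers} has three steps.
We first bound each layer from above, using a recursion that mirrors the commutation relations of three vector fields on the circle.
The bounds add up to $\dim\cN_n$, so all are attained, and this remains true when the variables carry arbitrary positive weights.
Next, we send one weight to zero to obtain a branching rule, which determines every layer from those with $k=0$.
Finally, we compute the layer $k=0$ from the module $\cD_n\otimes\cl_n$ of Hamaker and Kim, and check that the shifted Delta symmetric functions obey the same branching rule.

\subsection*{Organization}
Section~\ref{s:background} collects the known results we use.
Theorems~\ref{t:main} and~\ref{t:layers} are proved in Section~\ref{s:main}.
Section~\ref{s:final} gives an enumerative consequence and explains which part of Hamaker and Kim's question remains open.

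\section{Background}
\label{s:background}

Let $[m]=1+t+\dots+t^{m-1}$, and write $\CC[x]$ for $\CC[x_1,\dots,x_n]$.
The \emph{Euler numbers} $E_n$ are defined by $E(s)=\sec s+\tan s=\sum_nE_ns^n/n!$.
Quantities indexed by $(n,k)$ with $n\geq 1$ are zero unless $0\le k<n$.

\subsection{Symmetric functions}

We follow~\cite{Mac} and~\cite{Hag}.
For a cell $c$ of a partition $\mu$ with arm $a$, leg $l$, coarm $a'$ and coleg $l'$, let $\chi_c=q^{a'}t^{l'}$.
Set $M=(1-q)(1-t)$ and
\[
B_\mu=\sum_c\chi_c,\quad
\Pi_\mu=\sideset{}{'}\prod_c(1-\chi_c),\quad
Z_\mu(z)=\sideset{}{'}\prod_c(z+\chi_c),\quad
w_\mu=\prod_c(q^a-t^{l+1})(t^l-q^{a+1}),
\]
where the primed products omit the cell with $\chi_c=1$.
The functions $\Delta'_{e_{n-k-1}}e_n$ have Schur coefficients in $\mathbb{Z}[q,t]$.
In terms of modified Macdonald polynomials they are given by~\cite{Hag,HRW}
\begin{equation}
\label{eq:delta}
\sum_kz^k\Delta'_{e_{n-k-1}}e_n=\sum_{\mu\vdash n}Z_\mu(z)B_\mu\,\frac{M\Pi_\mu\widetilde H_\mu}{w_\mu}.
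\end{equation}
Write $e_1\widetilde H_\nu=\sum_\mu\kappa_{\mu\nu}\widetilde H_\mu$, where $\mu/\nu$ is a single cell.
We need the following Pieri identities~\cite{GHXZ}:
\begin{equation}
\label{eq:pieri}
p_1^\perp\frac{M\widetilde H_\mu}{w_\mu}=\sum_\nu\kappa_{\mu\nu}\frac{\widetilde H_\nu}{w_\nu},\qquad
\sum_\mu\kappa_{\mu\nu}\,\chi_{\mu/\nu}^{\,j}=
\begin{cases}1&j=0,\\ h_{j-1}[1-MB_\nu]&j\ge1.\end{cases}
\end{equation}
Finally, the monic Macdonald polynomials satisfy
\begin{equation}
\label{eq:monic}
\widetilde H_\mu[X(1-q^{-1})]=q^{\sum_ca'}\prod_c(1-t^lq^{-a-1})\cdot P_{\mu'}(X;t,q^{-1}).
\end{equation}
By the tableau formula~\cite[VI.7]{Mac}, the denominators in $P_{\mu'}(X;t,q^{-1})$ are products of factors $1-t^iq^{-j}$ with $i\ge1$.
Thus this polynomial has no pole at $q=-1$.

\subsection{Frobenius characters and spin modules}

Throughout, $\ch$ is the ordinary graded Frobenius character.
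Restriction from $\fkS_{n+1}$ to $\fkS_n$ corresponds to $p_1^\perp$, and $p_1^\perp\sh=2\,\sh\,p_1^\perp$.
Since $\cl_n\cong\bigwedge(\CC^n)$ as an $\fkS_n$--module, we have $\ch(U\otimes\cl_n)=\sh(\ch\,U)$ by~\cite[Prop.~1.1]{HK}.
The character of a simple Sergeev supermodule is a positive multiple of a Schur--$Q$ function (see~\cite{WW12}), and $\sh$ sends integral symmetric functions to integer combinations of Schur--$Q$ functions.

For $k\ge-1$, define
\[
K_k=\{g\in\cN_n:d_{r_0}\cdots d_{r_k}\,g=0\text{ for all }r_0,\dots,r_k\ge1\},
\]
so $K_{-1}=0$.
The ring $R_n$ is Gorenstein, and its socle is the sign representation in degree $\binom n2$.
Pair $f,g\in\cN_n$ by taking the coefficient of $(\text{socle})\otimes1$ in $fg$.
This pairing is nondegenerate, and $K_k$ is the orthogonal complement of $I^{k+1}$.
Hence
\begin{equation}
\label{eq:dual}
\ch(K_k/K_{k-1})=t^{\binom n2}\,\omega\,\ch(\cL_{n,k})\big|_{t\mapsto t^{-1}},
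\end{equation}
and $K_0$ is the dual of $\cL_{n,0}$ as a $\CC[x]$--module.
The involution $\omega$ fixes the image of $\sh$.

\subsection{Coinvariant rings}

The ring $\cD_n$ is the quotient of $\CC[x_1,\dots,x_n,y_1,\dots,y_n]$ by all $\sum_ix_i^ay_i^b$ with $a+b>0$.
We record $y$--degree by $q$.

\begin{theorem}[\cite{Hai}]
\label{t:haiman}
We have $\ch(\cD_n)=\nabla e_n$ and $\dim\cD_n=(n+1)^{n-1}$.
\end{theorem}

At $q=-1$ and $t=1$, the Hilbert series of $\cD_n$ equals $E_n$ (see~\cite{CJV}).

The ideal defining $SR_n$ is generated by $\sum_ix_i^{r+1}$ and $\sum_ix_i^r\theta_i$ for $r\ge0$.
It is preserved by the odd derivations $\iota_r=\sum_ix_i^r\,\partial/\partial\theta_i$ for $r\ge1$.
The operator theorem of Rhoades and Wilson says that the harmonic space dual to $SR_n$ is generated from the classical harmonics by the adjoints of the $\iota_r$.
We use it in its dual form.

\begin{theorem}[\cite{RW}]
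\label{t:operator}
If $g\in SR_n$ has $\theta$--degree $k$ and $\iota_{r_1}\cdots\iota_{r_k}g=0$ for all $r_1,\dots,r_k\ge1$, then $g=0$.
\end{theorem}

\section{Main results}
\label{s:main}

In Sections~\ref{ss:words} and~\ref{ss:presentation} we find the dimension of each layer and a presentation for it.
Section~\ref{ss:branching} proves the two branching rules, and Section~\ref{ss:dirac} supplies their initial condition.
We pass to superspace in Section~\ref{ss:super}.

\subsection{Frames and words}
\label{ss:words}

Our induction merges variables, so we need weights from the start.
Fix a Clifford algebra $\cl$ on finitely many generators.

\begin{definition}
A \emph{frame} $\zeta=(\zeta_1,\dots,\zeta_n)$ consists of nonzero real linear combinations of the generators of $\cl$ with pairwise disjoint supports.
Its \emph{weights} are the numbers $m_i=\zeta_i^2>0$.
For $r\ge1$, let
\[
\pi_r=\sum_im_ix_i^r\qquad\text{and}\qquad d_r=\sum_ix_i^r\zeta_i.
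\]
Let $R(\zeta)=\CC[x]/(\pi_1,\pi_2,\dots)$ and $\cN(\zeta)=R(\zeta)\otimes\cl$.
Define $I^k$ as in the introduction, and set $\cL_k(\zeta)=I^k/I^{k+1}$ and $\cM(\zeta)=\cL_0(\zeta)$.
\end{definition}

We have $d_rd_{r'}+d_{r'}d_r=2\pi_{r+r'}=0$ in $\cN(\zeta)$.
Let
\[
F(u)=\prod_{i=1}^n(u-x_i)\qquad\text{and}\qquad F_i(u)=F(u)/(u-x_i).
\]
Since $F(x_i)=0$, every $\pi_r$ lies in $(\pi_1,\dots,\pi_n)$.
No nonempty sum of weights vanishes, so a Vandermonde determinant shows that the origin is the only common zero of $\pi_1,\dots,\pi_n$.
Thus $\dim R(\zeta)=n!$.
For $f\in u\,\CC[x][u]$ we have $\sum_lm_lf(x_l)=0$ in $R(\zeta)$.
Taking $f=uF_i$ gives
\begin{equation}
\label{eq:one-term}
x_iF_i(x_i)=0\quad\text{in }R(\zeta).
\end{equation}
The Clifford relations allow us to save one factor in~\eqref{eq:one-term}.

\begin{lemma}
\label{l:two-term}
Let $U$ be a quotient of $\cM(\zeta)$, let $f\in u\,\CC[x][u]$ and let $i\ne j$.
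If $f(x_l)$ annihilates $U$ for all $l\ne i,j$, then so do $f(x_i)$ and $f(x_j)$.
\end{lemma}

\begin{proof}
The generator $1\in U$ is killed by $m_if(x_i)+m_jf(x_j)$ and by $f(x_i)\zeta_i+f(x_j)\zeta_j$.
It is therefore killed by $(m_j\zeta_i-m_i\zeta_j)f(x_i)$.
The first factor has positive square, so it is invertible.
The second is central, so it annihilates $U$.
The same argument applies to $f(x_j)$.
\end{proof}

\begin{definition}
A word $w=w_1\cdots w_n$ in the letters $\lo,\ls,\lc$ is \emph{admissible} if either it has no $\lc$, or it has exactly one $\lc$ and the letters after it form a word $\ls\cdots\ls\,\lo\cdots\lo$, where either block may be empty.
Let $\cM(\zeta,w)$ be the quotient of $\cM(\zeta)$ by the polynomials
\[
\sigma_j=\prod_{l<j,\ w_l\ne\ls}(x_j-x_l)\quad\text{for }w_j=\ls,\qquad\qquad
\gamma_j=x_j\prod_{l>j}(x_j-x_l)\quad\text{for }w_j=\lc.
\]
To the three letters we attach the vector fields
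\[
X_\lo=\frac{d}{ds},\qquad X_\ls=\sin s\,\frac d{ds},\qquad X_\lc=\cos s\,\frac d{ds},
\]
and we define $b(w)=(X_{w_1}\cdots X_{w_n}E)(0)$.
\end{definition}

The commutators of these vector fields show that $b$ respects the local relations
\begin{equation}
\label{eq:moves}
\lo\ls=\ls\lo+\lc,\qquad\lc\lo=\lo\lc+\ls,\qquad\lc\ls=\ls\lc+\lo.
\end{equation}
Evaluation at $s=0$ and the identity $X_\lc E=E$ give
\begin{equation}
\label{eq:ends}
b(\varnothing)=1,\qquad b(\ls w)=0,\qquad b(\lo w)=b(\lc w),\qquad b(w\lc)=b(w).
\end{equation}
The next proof lifts~\eqref{eq:moves} to modules.
It is modelled on the deletion--restriction arguments for Solomon--Terao algebras, as used in~\cite{ACKMR}.

\begin{proposition}
\label{p:words}
For every frame $\zeta$ and admissible word $w$ of the same length, $\dim\cM(\zeta,w)\le b(w)\dim\cl$.
\end{proposition}

\begin{proof}
We induct on the length $n$, the case $n=0$ being trivial.
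For fixed $n$, we first treat words containing $\lc$, by induction on the number of letters after $\lc$.
We then treat the other words, by induction on the number of pairs consisting of an $\lo$ and a later $\ls$.
Let $U=\cM(\zeta,w)$.

Three cases follow from~\eqref{eq:ends}.
If $w$ ends in $\lc$, then $\gamma_n=x_n$, and we may delete $w_n$ and $\zeta_n$.
If $w$ begins with $\ls$, then $\sigma_1=1$ and $U=0$.
If $w=\lo^n$, then $U=\cM(\zeta,\lc\lo^{n-1})$ by~\eqref{eq:one-term}.

Otherwise we choose adjacent positions $i$ and $j=i+1$.
If $w$ contains $\lc$, take $w_i=\lc$.
If not, take the last occurrence of $w_iw_j=\lo\ls$.
Let
\[
\alpha(u)=\prod_{l<i,\ w_l\ne\ls}(u-x_l)\qquad\text{and}\qquad\beta(u)=u\prod_{l>j}(u-x_l).
\]
For $l\ne i,j$, the product $\alpha(x_l)\beta(x_l)$ is either zero or a multiple of a relation $\sigma_l$.
By Lemma~\ref{l:two-term}, both $\alpha(x_i)\beta(x_i)$ and $\alpha(x_j)\beta(x_j)$ annihilate $U$.

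We split $U$ into a submodule $gU$ and the quotient $U/gU$, for a polynomial $g$.
Both are quotients of $U$.
One will be described by interchanging the indices $i$ and $j$.
The other is killed by $x_i-x_j$, so it is described by the frame of length $n-1$ in which $\zeta_i+\zeta_j$ replaces $\zeta_i,\zeta_j$.
We say that a piece has \emph{type} $v$ if it is a quotient of the module for the word in which $v$ replaces $w_iw_j$.
\begin{itemize}
\item If $w_iw_j=\lo\ls$, then $\sigma_j=(x_j-x_i)\alpha(x_j)$. Take $g=\alpha(x_j)$.
Then $U/gU$ has type $\ls\lo$.
The submodule $gU$ is killed by $x_i-x_j$ and $\beta(x_j)$, so it has type $\lc$.
\item If $w_iw_j=\lc\lo$, then $\gamma_i=(x_i-x_j)\beta(x_i)$. Take $g=\beta(x_i)$.
Then $U/gU$ has type $\lo\lc$.
The submodule $gU$ is killed by $x_i-x_j$ and $\alpha(x_i)$, so it has type $\ls$.
\item If $w_iw_j=\lc\ls$, both factorizations hold. Take $g=x_i-x_j$.
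Then $U/gU$ has type $\lo$.
The submodule $gU$ is killed by $\alpha(x_j)$ and $\beta(x_i)$, so it has type $\ls\lc$.
\end{itemize}
We must check that the relations $\sigma_l$ with $l>j$ carry over to the new words.
In the first and third cases, the old factor and each new factor contain exactly one letter other than $\ls$, so they do.
In the second case there are no such relations, because $w$ is admissible.

All the new words are admissible and come earlier in the induction.
The result follows from~\eqref{eq:moves}.
\end{proof}

\begin{example}
For $n=3$, the proof gives
\[
b(\lo\lo\lo)=b(\lc\lo\lo)=b(\lo\lc\lo)+b(\ls\lo)=b(\lo\lo\lc)+b(\lo\ls)=1+1.
\]
Correspondingly, $\cL_{3,0}$ is spanned over $\cl_3$ by $1$ and one variable.
\end{example}

\subsection{A presentation of the layers}
\label{ss:presentation}

\begin{definition}
For $0\le k\le n$, let $\cO_{n,k}$ be the graded commutative $\CC[x]$--algebra generated by the coefficients of monic polynomials $G(u)$ and $H(u)$ of degrees $k$ and $n-k$, subject to
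\[
GH=F\qquad\text{and}\qquad H(x_1)=\dots=H(x_n)=0.
\]
The group $\fkS_n$ acts on $\cO_{n,k}$, fixing $G$ and $H$.
\end{definition}

Monic polynomials are not zero divisors.
So for $n\ge1$, the algebra $\cO_{n,k}$ is universal for a monic common divisor $G$ of $F_1,\dots,F_n$ of degree $k$.
The following filtration parallels the one for $SR_n$ in~\cite{RW}.

\begin{lemma}
\label{l:split}
The algebra $\cO_{n,k}$ has a filtration by ideals whose subquotients are indexed by the words $w\in\{\lo,\ls\}^n$ with $k$ letters $\ls$.
The subquotient indexed by $w$ is a cyclic $\CC[x]$--module, possibly zero, that is killed by the polynomials $\sigma_j$ of $w$.
On it, $H$ acts as $\prod_{w_l=\lo}(u-x_l)$.
\end{lemma}

\begin{proof}
We induct on $n$, and may assume $k<n$.
Write $H=(u-x_n)H'$, so that $GH'=F_n$.
For $i<n$ we have $(x_i-x_n)H'(x_i)=0$, and so
\[
G(x_n)H'(x_i)=G(x_i)H'(x_i)=F_n(x_i)=0.
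\]
Thus the ideal generated by $G(x_n)$ is a cyclic module over $\cO_{n-1,k}[x_n]$, through the factorization $GH'$.
It accounts for the words ending in $\lo$.

Modulo $G(x_n)$ we have $G=(u-x_n)G'$ and $G'H=F_n$.
So the quotient ring is a quotient of $\cO_{n-1,k-1}[x_n]/(H(x_n))$.
It accounts for the words ending in $\ls$, since $H(x_n)$ acts as $\sigma_n$ on each subquotient.
\end{proof}

Define integers $b_{n,k}$ by $\sum_kb_{n,k}z^k=\big((X_\lo+zX_\ls)^nE\big)(0)$.

\begin{theorem}
\label{t:presentation}
For every frame $\zeta$ of length $n\geq1$, we have $\dim\cL_k(\zeta)=b_{n,k}\dim\cl$.
Moreover, there is an isomorphism of $\CC[x]$--modules
\[
\cO_{n,k}\otimes_{\CC[x]}\cM(\zeta)\longrightarrow\cL_k(\zeta)
\]
that raises degrees by $\binom{k+1}2$.
For the frame $(\xi_1,\dots,\xi_n)$, it is $\fkS_n$--equivariant.
\end{theorem}

\begin{proof}
Let $W$ be the $k$th exterior power of $\CC[x][u]$ over $\CC[x]$.
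Let $W'$ be the submodule spanned by the wedges having a factor divisible by some $F_i$.
As in~\cite{LT}, identify $W$ with the alternating polynomials in $u_1,\dots,u_k$.
It is then free over $S=\CC[x][u_1,\dots,u_k]^{\fkS_k}$, with generator $\Omega=1\wedge u\wedge\dots\wedge u^{k-1}$.
The power sums in $u_1,\dots,u_k$ act on wedges by the Leibniz rule, so $W'$ is an $S$--submodule.

Let $G=\prod_j(u-u_j)$, and let $\sum_{j<k}\rho_ju^j$ be the remainder of $F_i$ modulo $G$.
Replacing the factor $u^j$ of $\Omega$ by $F_i$ gives $\rho_j\Omega$.
Hence $W/W'$ is a quotient of $\cO_{n,k}$.

For $f\in\CC[x][u]$, let $d(f)=\sum_lx_lf(x_l)\zeta_l\in\cN(\zeta)$.
These elements are $\CC[x]$--linear combinations of the $d_r$, so they anticommute.
By~\eqref{eq:one-term}, $d(f)=0$ whenever some $F_i$ divides $f$.
The rule $f_1\wedge\dots\wedge f_k\otimes g\mapsto g\,d(f_1)\cdots d(f_k)$ therefore gives surjections
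\begin{equation}
\label{eq:surj}
\cO_{n,k}\otimes_{\CC[x]}\cM(\zeta)\twoheadrightarrow(W/W')\otimes_{\CC[x]}\cM(\zeta)\twoheadrightarrow\cL_k(\zeta).
\end{equation}
The composite sends $1\otimes1$ to $d_1\cdots d_k$, and it is equivariant for the standard frame.

By Lemma~\ref{l:split} and Proposition~\ref{p:words}, the left side of~\eqref{eq:surj} has dimension at most $b_{n,k}\dim\cl$.
Now
\begin{equation}
\label{eq:riccati}
X_\lo E=\tfrac12(E^2+1)\qquad\text{and}\qquad X_\ls E=\tfrac12(E^2-1),
\end{equation}
so $(X_\lo+X_\ls)^nE=n!\,E^{n+1}$ and $\sum_kb_{n,k}=n!$.
The dimensions of the layers add up to $\dim\cN(\zeta)=n!\dim\cl$.
Thus every inequality is an equality, and the maps in~\eqref{eq:surj} are isomorphisms.
\end{proof}

\begin{lemma}
\label{l:numbers}
We have $b_{n+1,k}=(n+1-k)\,b_{n,k-1}+b_{n,k}+(k+1)\,b_{n,k+1}$.
\end{lemma}

\begin{proof}
The series $\Phi=\sum_{n,k}b_{n,k}z^ks^n/n!$ is the value of $E$ along the flow of $X_\lo+zX_\ls$ starting at $0$.
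By~\eqref{eq:riccati}, it satisfies $2\Phi_s=(1+z)\Phi^2+1-z$, with $\Phi=1$ at $s=0$.
Let
\[
\Psi=(1-zs)\Phi_s-(1-z^2)\Phi_z-\Phi.
\]
Differentiating gives $\Psi_s=(1+z)\Phi\Psi$, and $\Psi=0$ at $s=0$.
Hence $\Psi=0$.
The claim is the coefficient of $z^ks^n/n!$ in this identity.
\end{proof}

\subsection{Branching rules}
\label{ss:branching}

Lemma~\ref{l:numbers} lifts to graded characters.
Write $L_{n,k}=\ch(\cL_{n,k})$.

\begin{proposition}
\label{p:branch-L}
For $n\ge1$ and $0\le k\le n$,
\begin{equation}
\label{eq:branch}
\tfrac12\,p_1^\perp L_{n+1,k}=t^k[n+1-k]\,L_{n,k-1}+t^kL_{n,k}+[k+1]\,L_{n,k+1}.
\end{equation}
\end{proposition}

\begin{proof}
By taking differences in $k$, it suffices to prove
\begin{equation}
\label{eq:summed}
\tfrac12\,p_1^\perp\sum_{j\le k}L_{n+1,j}=[n+1]\sum_{j<k}L_{n,j}+[k+1]\,(L_{n,k}+L_{n,k+1}).
\end{equation}
The two sides have the same dimension by Theorem~\ref{t:presentation} and Lemma~\ref{l:numbers}.
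So we need only prove the inequality $\le$, meaning that the difference is Schur positive in each degree.

Write $v=x_{n+1}$, and let $F$ and $F_i$ refer to $x_1,\dots,x_n$.
For a real number $c$, define $\pi_r$ and $d_r$ using $\zeta=(\xi_1,\dots,\xi_n,c\,\xi_{n+1})$.
Let $\cU_c$ be the quotient of $\CC[x][v]\otimes\cl_{n+1}$ by the left ideal generated by all elements
\[
\pi_r,\qquad d_{r_0}\cdots d_{r_k},\qquad vF(v),\qquad vF_i(v)\,d_{r_1}\cdots d_{r_k}.
\]
If $c\ne0$, then $\zeta$ is a frame.
In that case $vF(v)=0$ in $R(\zeta)$ by~\eqref{eq:one-term}, and $vF_i(v)\in I^1$ by Lemma~\ref{l:two-term}.
The last two kinds of generator are then redundant, so $\cU_c=\cN(\zeta)/I^{k+1}$.
By Theorem~\ref{t:presentation}, $\dim\cU_c=\dim\cU_1$ for all $c\ne0$.

In each degree, $\cU_c$ is the cokernel of an $\fkS_n$--equivariant map between fixed finite-dimensional spaces, and this map depends polynomially on $c$.
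So the multiplicity of each irreducible in each degree takes its minimum value for all but finitely many $c$.
Choose $c\ne0$ outside these countably many exceptions.
Then $\ch\,\cU_c\le\ch\,\cU_0$ and $\ch\,\cU_c\le\ch\,\cU_1$.
The second inequality is an equality by dimension.
Hence $\ch\,\cU_1\le\ch\,\cU_0$ as characters of $\fkS_n$.

Since $\cl_{n+1}=\cl_n\oplus\xi_{n+1}\cl_n$, the $\fkS_n$--module $\cU_0$ consists of two copies of a quotient of $\cN_n[v]$.
Filter this quotient by the images of the $I^j[v]$.
For $j<k$, the $j$th subquotient is a quotient of $\cL_{n,j}[v]/(vF(v))$, which has character $[n+1]L_{n,j}$.
By Theorem~\ref{t:presentation}, the $k$th is a quotient of
\[
A\otimes_{\CC[x]}\cL_{n,0},\qquad\text{where }A=\cO_{n,k}[v]/(vF_1(v),\dots,vF_n(v)),
\]
with degrees raised by $\binom{k+1}2$.
There are no further subquotients.

Write $F_i=GH_i$ over $\cO_{n,k}$.
The ring $A/(vG(v))$ is spanned over $\cO_{n,k}$ by $1,v,\dots,v^k$, so it contributes at most $[k+1]L_{n,k}$.
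The ideal $vG(v)A$ is generated in degree $k+1$, and it is a cyclic module over
\[
A'=\cO_{n,k}[v]/(H_1(v),\dots,H_n(v)).
\]
Over $A'$, the polynomial $(u-v)G(u)$ divides every $F_i$.
So $A'$ is an $\cO_{n,k+1}$--algebra.
It is generated by $v$, which is a root of this monic polynomial of degree $k+1$.
As $\binom{k+1}2+k+1=\binom{k+2}2$, the ideal contributes at most $[k+1]L_{n,k+1}$.
This proves~\eqref{eq:summed}.
\end{proof}

The shifted Delta symmetric functions obey the same rule.
The reason is that only partitions with at most two columns survive in~\eqref{eq:delta}.

\begin{proposition}
\label{p:branch-SH}
The functions $t^{\binom n2}SH_{n,k}(-1,t^{-1})$ also satisfy~\eqref{eq:branch}.
\end{proposition}

\begin{proof}
Let $Y_n(z)=\sum_kz^kSH_{n,k}(-1,t)$.
After inverting $t$ and summing over $k$, the claim becomes
\begin{equation}
\label{eq:goal}
\frac{1-t}2\,p_1^\perp Y_{n+1}(z)=\Big(z-\frac{t^{n+1}}z\Big)Y_n(z)-\frac{t^n}z\,(z+t)(z-1)\,Y_n(z/t).
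\end{equation}
Apply $p_1^\perp$ to~\eqref{eq:delta} in degree $n+1$.
By~\eqref{eq:pieri}, the coefficient of $Z_\nu(z)M\Pi_\nu\widetilde H_\nu/w_\nu$ is
\begin{align*}
C_\nu&=\frac1M\sum_\mu\kappa_{\mu\nu}(1-\chi_{\mu/\nu})(B_\nu+\chi_{\mu/\nu})(z+\chi_{\mu/\nu})
=B_\nu(z+B_\nu)-\frac{e_2[MB_\nu]}M\\
&=B_\nu\Big(z+B_\nu-\frac M2B_\nu\Big)+\frac{(1+q)(1+t)}2\,p_2[B_\nu].
\end{align*}
At $q=-1$, this equals $B_\nu(z+tB_\nu)$.

The substitution $X\mapsto X(1-q^{-1})$ specializes to $\sh$ at $q=-1$.
By~\eqref{eq:monic}, it sends $M\Pi_\nu\widetilde H_\nu/w_\nu$ to a signed power of $q$ times
\[
\frac{M\Pi_\nu}{\prod_c(q^a-t^{l+1})}\,P_{\nu'}(X;t,q^{-1}).
\]
So the image has no pole at $q=-1$. Let $T_\nu$ be its value there.
With all scalars evaluated at $q=-1$, we obtain
\[
Y_n(z)=\sum_{\nu\vdash n}Z_\nu(z)B_\nu T_\nu\qquad\text{and}\qquad
\tfrac12\,p_1^\perp Y_{n+1}(z)=\sum_{\nu\vdash n}(z+tB_\nu)Z_\nu(z)B_\nu T_\nu.
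\]
If $\nu_1\ge3$, then $1-q^2$ divides $\Pi_\nu$, and $T_\nu=0$.
Otherwise, let $\ell\ge m\ge0$ be the column lengths of $\nu$, so that $\ell+m=n$.
The $\chi_c$ specialize to $1,t,\dots,t^{\ell-1}$ and $-1,-t,\dots,-t^{m-1}$.
Therefore
\[
(1-t)B_\nu=t^m-t^\ell\qquad\text{and}\qquad
t^{n-1}(z+t)(z-1)Z_\nu(z/t)=(z+t^\ell)(z-t^m)Z_\nu(z).
\]
Now~\eqref{eq:goal} holds term by term, because
\[
z-\frac{t^{n+1}}z-\frac tz\,(z+t^\ell)(z-t^m)=(1-t)z+t(t^m-t^\ell).\qedhere
\]
\end{proof}

\subsection{The Dirac operator on diagonal coinvariants}
\label{ss:dirac}

Let $D=y_1\xi_1+\dots+y_n\xi_n$.
Then $D^2=p_2(y)$ vanishes in $\cD_n$.
So left multiplication by $D$ makes $\cD_n\otimes\cl_n$ a complex of $\fkS_n$--modules, graded by $y$--degree.

\begin{proposition}
\label{p:dirac}
The cohomology of this complex is $K_0$ in $y$--degree zero, and it vanishes in positive $y$--degree.
Hence $\ch(K_0)=SH_n(-1,t)$.
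\end{proposition}

We use a form of the descent filtration of Carlsson and Oblomkov~\cite{CO}.
We need explicit equations for its subquotients, so we derive it from Theorem~\ref{t:haiman}.
The equations are of the kind introduced for Hessenberg varieties in~\cite{AHHM}.

Fix $1>\eta_1>\dots>\eta_n>0$ with $1,\eta_1,\dots,\eta_n$ linearly independent over $\mathbb Q$.
For $a\in\NN^n$, let $\hat a=a+\eta$.
We order $\NN^n$ totally by the Euclidean length of $\hat a$.
Given $a$, let $\tau\in\fkS_n$ satisfy $\hat a_{\tau_1}>\dots>\hat a_{\tau_n}$, and set $\tau_{n+1}=n+1$ and $\hat a_{n+1}=y_{n+1}=0$.
For $1\le i\le n$, define
\[
h(i)=\max\{j\le n+1:\hat a_{\tau_j}>\hat a_{\tau_i}-1\}\qquad\text{and}\qquad s_i(a)=h(i)-i.
\]
The function $h$ is weakly increasing.
All $s_i(a)$ are positive exactly when $x^a$ is the descent monomial $\prod_{\tau_i>\tau_{i+1}}x_{\tau_1}\cdots x_{\tau_i}$.
They are then the schedule numbers of $\tau$, so the schedule formula for parking functions~\cite{Hag,CO} reads
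\begin{equation}
\label{eq:schedule}
\sum_{a\in\NN^n}s_1(a)\cdots s_n(a)=(n+1)^{n-1}.
\end{equation}
For $0\le i\le n$ and $i\le j\le n+1$, let
\[
f_{i,j}=\sum_{l=1}^i\ \prod_{m=i+1}^j(y_{\tau_l}-y_{\tau_m}),
\]
and let $J_a=(f_{1,h(1)},\dots,f_{n,h(n)})\subseteq\CC[y]$.
The generator $f_{i,h(i)}$ has degree $s_i(a)$, and it is a nonzero constant if $s_i(a)=0$.

\begin{lemma}
\label{l:regular}
If all $s_i(a)$ are positive, then the generators of $J_a$ form a regular sequence.
If in addition some $s_i(a)\ge2$, then one of the generators can be replaced by $p_2(y)$.
\end{lemma}

\begin{proof}
We have
\begin{equation}
\label{eq:f}
f_{i,j+1}=f_{i-1,j}+(y_{\tau_i}-y_{\tau_{j+1}})f_{i,j}.
\end{equation}
By induction, $f_{i,j}\in J_a$ for all $j\ge h(i)$.
In $f_{i,n+1}$ the sum may be extended to all $l\le n$, so $f_{i,n+1}$ equals $p_{n+1-i}(y)$ modulo lower power sums.
Thus $J_a$ contains $p_1(y),\dots,p_n(y)$.
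It has finite codimension, which proves the first claim.

Let $i$ be the largest index with $s_i(a)\ge2$.
Then $i<n$, $h(i)=i+2$, and $h(j)=j+1$ for $j>i$.
Modulo the generators $f_{j,j+1}$ with $j>i$, equation~\eqref{eq:f} gives
$p_2(y)\equiv f_{n-1,n+1}\equiv f_{n-2,n}\equiv\dots\equiv f_{i,i+2}$.
\end{proof}

\begin{lemma}
\label{l:descent}
Filter $\cD_n$ by the submodules $\sum_{a'\le a}\CC[y]\,x^{a'}$.
The subquotient indexed by $a$ is $\CC[y]/J_a$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:regular}, equation~\eqref{eq:schedule} and Theorem~\ref{t:haiman}, it suffices to show that each $f_{i,h(i)}$ kills the subquotient.
If $h(i)=n+1$, then $f_{i,h(i)}=0$ in $\cD_n$.
Otherwise $\hat a_{\tau_i}>1$.
Let
\[
T=\{\tau_1,\dots,\tau_i\},\qquad V=\{\tau_{i+1},\dots,\tau_{h(i)}\},\qquad\varphi(u)=\prod_{j\in V}(u-y_j).
\]
In $\cD_n[[s]]$ we have
\[
\prod_{j\notin V}(1+sx_j)\cdot\sum_{l=1}^n\frac{sx_l\,\varphi(y_l)}{1+sx_l}=0,
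\]
and the terms with $l\in V$ vanish.
Writing $x_S=\prod_{l\in S}x_l$, the coefficient of $s^i$ is
\[
\sum_{|S|=i,\ S\cap V=\varnothing}x_S\sum_{l\in S}\varphi(y_l)=0.
\]
Multiply this by the monomial $x^a/x_T$.
The term $S=T$ becomes $f_{i,h(i)}x^a$.
By the definition of $h(i)$, the $i$ largest coordinates of $\hat a-\mathbf 1_T$ outside $V$ are those indexed by $T$.
So $\hat a-\mathbf 1_T+\mathbf 1_S$ is shorter than $\hat a$ for every other $S$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:dirac}]
The operator $D$ is exact on $\CC[y]/(p_2)\otimes\cl_n$.
Indeed, if $Df=p_2g$ in $\CC[y]\otimes\cl_n$, then multiplying by $D$ gives $f=Dg$.
By the long exact sequence, exactness persists when we divide by a homogeneous element that is not a zero divisor.
So by Lemma~\ref{l:regular}, $D$ is exact on $\CC[y]/J_a\otimes\cl_n$ unless all $s_i(a)=1$.
In that case $\CC[y]/J_a=\CC$ lies in degree zero.

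By Lemma~\ref{l:descent}, the cohomology of $\cD_n\otimes\cl_n$ is concentrated in $y$--degree zero.
It is therefore the kernel of $D$ on $\cN_n$, and its character is the Euler characteristic $SH_n(-1,t)$.
In particular, its dimension is $2^nE_n$.

For $r\ge1$, the derivation $\sum_ix_i^r\,\partial/\partial y_i$ acts on $\cD_n$, and it turns $Dg=0$ into $d_rg=0$.
Thus the kernel is contained in $K_0$.
By~\eqref{eq:dual} and Theorem~\ref{t:presentation}, $\dim K_0=2^nb_{n,0}=2^nE_n$, so the two are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:layers}]
For $k=0$ and all $n$, this is Proposition~\ref{p:dirac} together with~\eqref{eq:dual}.
Both sides satisfy~\eqref{eq:branch}, by Propositions~\ref{p:branch-L} and~\ref{p:branch-SH}.
Since $[k+1]\ne0$, that equation determines the term indexed by $(n,k+1)$ from those indexed by $(n+1,k)$, $(n,k)$ and $(n,k-1)$.
The theorem follows by induction on $k$, for all $n$ at once.
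\end{proof}

\subsection{Spin superharmonics}
\label{ss:super}

Let $\cK_{n,k}$ be the part of $\cK_n$ of $\theta$--degree $k$.
In $SR_n\otimes\cl_n$, set $d_0=\sum_i\xi_i$ and $\delta_r=\sum_ix_i^r\theta_i\xi_i$ for $r\ge0$.
Extend each $\iota_r$ to an odd derivation that kills the $\xi_i$.
Then
\begin{equation}
\label{eq:super}
[\delta_r,d_{r'}]=2\sum_ix_i^{r+r'}\theta_i=0,\qquad\iota_r(\delta_{r'})=d_{r+r'},\qquad\iota_r(d_{r'})=0.
\end{equation}

\begin{lemma}
\label{l:enough}
An element of $SR_n\otimes\cl_n$ lies in $\cK_n$ if and only if it is killed by $d_r$ for all $r\ge1$.
\end{lemma}

\begin{proof}
The invariants in the $n$th tensor power of a superalgebra are generated by power sums.
So the invariants of $SR_n\otimes\cl_n$ are generated by the $d_r$ and $\delta_r$ with $r\ge0$.
The element $d_0$ commutes up to sign with the other generators.
Hence $\cK_n$ is the common kernel of the $d_r$ with $r\ge1$ and the $\delta_r$ with $r\ge0$.

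Suppose $g$ has $\theta$--degree $k$ and is killed by all $d_r$ with $r\ge1$.
By~\eqref{eq:super}, the same $d_r$ kill each $\iota_{r_1}\cdots\iota_{r_k}g$.
Moreover, $\iota_{r_0}\cdots\iota_{r_k}(\delta_rg)$ is a signed sum of such elements, each multiplied by some $d_{r+r_j}$.
So it vanishes, and $\delta_rg=0$ by Theorem~\ref{t:operator}.
\end{proof}

\begin{proposition}
\label{p:super}
Left multiplication by $\delta_0^k$ induces an isomorphism $K_k/K_{k-1}\to\cK_{n,k}$.
It is $\fkS_n$--equivariant and preserves $x$--degree.
\end{proposition}

\begin{proof}
For $g\in\cN_n$, equation~\eqref{eq:super} gives
\[
\iota_{r_1}\cdots\iota_{r_k}(\delta_0^kg)=\pm\,k!\,d_{r_1}\cdots d_{r_k}g.
\]
By Theorem~\ref{t:operator}, $\delta_0^kg=0$ exactly when $g\in K_{k-1}$.
If $g\in K_k$, then $d_rg\in K_{k-1}$, and so $d_r\delta_0^kg=\delta_0^kd_rg=0$ for $r\ge1$.
By Lemma~\ref{l:enough}, the map is well defined, and we have seen that it is injective.

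It remains to show that $\dim\cK_{n,k}\le\dim\cL_{n,k}$.
For $f\in\CC[x][u]$, let $\iota(f)=\sum_lx_lf(x_l)\,\partial/\partial\theta_l$.
By~\eqref{eq:one-term}, this operator is zero on $SR_n\otimes\cl_n$ when some $F_i$ divides $f$.
So each $g\in\cK_{n,k}$ defines a $\CC[x]$--linear map
\[
W/W'\to K_0,\qquad f_1\wedge\dots\wedge f_k\mapsto\iota(f_1)\cdots\iota(f_k)\,g,
\]
with $W/W'$ as in~\eqref{eq:surj}.
This map determines $g$, by Theorem~\ref{t:operator}.
Since $K_0$ is dual to $\cL_{n,0}$, the space of all such maps is dual to $(W/W')\otimes_{\CC[x]}\cL_{n,0}$.
The proof of Theorem~\ref{t:presentation} identifies that tensor product with $\cL_{n,k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Proposition~\ref{p:super}, $\dim\cK_n=\dim\cN_n=2^nn!$.
The character formula follows from the same proposition, equation~\eqref{eq:dual} and Theorem~\ref{t:layers}.
Each graded piece of $\cL_{n,k}$ is a Sergeev supermodule, so the Schur--$Q$ coefficients of $SH_{n,k}(-1,t)$ have nonnegative coefficients.
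These are integers because $\Delta'_{e_{n-k-1}}e_n$ is integral.
\end{proof}

\begin{example}
For $n=2$, the ring $SR_2$ has basis $1,x_1,\theta_1$, and $\cK_2$ is spanned over $\cl_2$ by $x_1$ and $\theta_1$.
For $n=3$, the functions $\Delta'_{e_{2-k}}e_3$ with $k=0,1,2$ specialize at $q=-1$ to
\[
s_3+t^2s_{21}+(t^3-t^2-1)s_{111},\qquad t\,s_{21}+t^2s_{111},\qquad s_{111}.
\]
Since $\sh(s_3)=\sh(s_{111})=Q_3$ and $\sh(s_{21})=Q_3+Q_{21}$, we get
\[
\ch(\cK_3)=\big(t^3+z(t+t^2)+z^2\big)Q_3+(t^2+zt)\,Q_{21}.
\]
\end{example}

\section{Problems and Extensions}
\label{s:final}

\subsection{Enumerative aspects}

For $\tau\in\fkS_n$, let $\mathrm{as}(\tau)$ be the number of maximal monotone runs of the sequence $0,\tau_1,\dots,\tau_n$.
This is the length of the longest alternating subsequence of $\tau$, studied in~\cite{Sta08}.

\begin{corollary}
Both $\cK_{n,k}$ and $\cL_{n,k}$ have dimension $2^n\cdot\#\{\tau\in\fkS_n:\mathrm{as}(\tau)=n-k\}$.
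\end{corollary}

\begin{proof}
Suppose $\mathrm{as}(\tau)=r$.
Inserting $n+1$ next to a peak, or at the end of a final increasing run, leaves $r$ unchanged. There are $r$ such positions.
One further position, adjacent to the last letter, increases $r$ by one.
The other $n-r$ positions increase it by two.
So these counts satisfy the recurrence of Lemma~\ref{l:numbers}, and they agree with $b_{n,k}$ for $n=1$.
\end{proof}

Our proof of positivity in Theorem~\ref{t:main} is algebraic, which leaves the following problem.

\begin{problem}
Find a positive combinatorial rule for the coefficient of $Q_\lambda$ in $SH_{n,k}(-1,t)$ that refines the permutation formula of~\cite{CJV}.
\end{problem}

\subsection{Algebraic aspects}

In its precise form, Hamaker and Kim's question~\cite[Problem~4.6]{HK} asks for a new bigraded module whose ungraded character is $SH_n$.
We have not settled that form of the question, since $\cK_n$ has ungraded character $(2p_1)^n$.
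Our filtration does suggest a candidate.
Filter $\cD_n\otimes\cl_n$ by products of the elements $\sum_ix_i^ay_i^b\xi_i$ with $a+b>0$.
This adds a third grading to $SH_n(q,t)$, and Theorem~\ref{t:layers} computes it at $q=0$.

\begin{problem}
Find the trigraded character of this filtration.
Is the new degree a natural statistic on naive or odd shifted parking functions?
\end{problem}

The definition of $\cK_n$ makes sense for any number of sets of commuting and anticommuting variables.
We have treated one set of each kind.
The next case lies inside the module of Hamaker and Kim.

\begin{problem}
Find the bigraded character of the subspace of $\cD_n\otimes\cl_n$ annihilated by all invariants of positive degree.
\end{problem}

\end{document}
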